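\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vir}{\mathcal{L}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pstr}{pstr}

\begin{document}

\title[Interlocked Virasoro modules]{A short proof and a correction of the classification of
interlocked modules for the universal Virasoro vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of the interlocked modules for the universal Virasoro
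vertex operator algebras that are induced from a Jordan block for the level zero Zhu algebra, a
problem treated by Barron, Batistelli, Orosz Hunziker, and Yamskulna. About Verma modules we use only
the Kac determinant formula and the uniqueness of singular vectors in a given degree. We recover all
of their strongly interlocked modules, and show that their bound on the block size at central charges
$1$ and $25$ always equals $2$. We also show that their list is incomplete: interlocked modules of
block size $2$ occur in the extended Kac table at every central charge $13+6t+6t^{-1}$ with $t$ a
nonzero rational number. We give the complete list, and show that every module on it is strongly
interlocked and has well-defined graded pseudo-traces.
\end{abstract}

\maketitle

\section{Introduction}

The graded traces of the modules for a rational $C_2$-cofinite vertex operator algebra span a modular
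invariant space, by a theorem of Zhu \cite{Z}. Without rationality one must also take account of the
Jordan blocks of $L_0$, and Miyamoto \cite{Mi} introduced graded pseudo-traces for this purpose.
Barron, Batistelli, Orosz Hunziker, and Yamskulna \cite{BBOY} carried pseudo-traces beyond the
$C_2$-cofinite setting by means of \emph{strongly interlocked} modules. Their main classification
theorem concerns the universal Virasoro vertex operator algebra $V_{Vir}(c,0)$ and the modules
$W(c,h,k)$ induced from the modules $\C[x]/((x-h)^k)$ for its level zero Zhu algebra. In this paper
we give a short proof of that classification, and we correct its statement.

\subsection{Background}

Let $M(c,h)$ be the Virasoro Verma module. For $t\in\C^\times$ and $r,s\in\Z_{>0}$, put
\begin{equation}\label{param}
c(t)=13+6t+6t^{-1},\qquad h_{r,s}(t)=\frac{(t+1)^2-(rt+s)^2}{4t}.
\end{equation}
For $k\geq2$, Theorem 7.5 of \cite{BBOY} asserts that $W(c,h,k)$ is interlocked in exactly two
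situations, and is then strongly interlocked. In the first, $M(c,h)$ is irreducible. In the second,
$t=\pm1$, the lowest singular vector of $M(c,h)$ has labels $r\neq s$, and $k\leq\kappa^\pm_{r,s}$.
The parameter $\kappa^\pm_{r,s}\in\{2,3,\dots,\infty\}$ is defined by the solvability of certain
linear systems, and is computed there for $(r,s)=(2,1)$.

The argument in \cite[Sections 5--7]{BBOY}, which is the only one we know, is divided into cases by
the Feigin--Fuchs structure theorem. It passes through block Gram matrices, Jacobi's formula,
generators for the relations of $W(c,h,k)$, and isomorphisms constructed on spanning vectors.

For $k=2$ there is closely related earlier work in a different language. Rohsiepe \cite{Ro} studied
$W(c,h,2)$ at the central charges $c_{1,p}$, as the minimal quotient of a Jordan Verma module.
Kyt\"ol\"a and Ridout \cite[Section 7]{KyR} studied the existence of staggered modules whose two
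lowest weights agree. The weights called exceptional below, and their connection with double zeros
of the Kac determinant, go back to these papers.

\subsection{Current results}

Our proof rests on the nilpotent part $N$ of $L_0$, which is an endomorphism of $W=W(c,h,k)$. Every
submodule of $W$ lies between $N^jW$ and $\Ker N^{k-j}$ for some $j$. It follows in a few lines that
being interlocked and being strongly interlocked are both equivalent to the irreducibility of $W/NW$,
and all the required isomorphisms are induced by powers of $N$. Now $W/NW$ is the quotient of $M(c,h)$
by the $k$th term of its Jantzen filtration \cite{J}, and we decide when this is irreducible by counting
zeros of the Kac determinant. The Feigin--Fuchs structure theorem is not used.

Two of our steps have counterparts in \cite{BBOY}: testing the interlocked condition on the socle, and
expanding the Gram matrix in the variable $h$. The one fact about Verma modules that takes some work,
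Proposition \ref{double-prop}, belongs to the classical theory \cite{FF2,As,IK}. We include a direct
proof. Its idea of varying both $c$ and $h$ and then restricting to a Kac curve is taken from that
theory; see in particular \cite[Sections 4 and 5]{As}.

\subsection{Organization and Main Results}

Section 2 contains the definitions, and Section 3 the criterion in terms of $W/NW$. Section 4 states the
two results on Verma modules that we quote, and Section 5 analyzes the Jantzen filtration. In Section 6
we deduce the following.

\medskip

{\bf Classification Theorem:} {\it Let $c,h\in\C$ and $k\geq2$. Then $W(c,h,k)$ is interlocked if and
only if either $M(c,h)$ is irreducible, or $k=2$ and
\[
(c,h)=(c(t),h_{q,mp}(t))\quad\text{with}\quad t=\pm p/q,
\]
for coprime positive integers $p,q$ and an integer $m\geq2$. In both cases $W(c,h,k)$ is strongly
interlocked.}

\medskip

The case $p=q=1$ is the second family of \cite{BBOY}, and gives $\kappa^\pm_{r,s}=2$. The cases with
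$pq>1$, such as $W(-2,3/8,2)$, are counterexamples to the ``only if'' part of \cite[Theorem 7.5]{BBOY}.
Thus that theorem cannot be proved exactly as printed. We prove it for every triple $(c,h,k)$ for which
it is true, and settle the remaining triples. In Section 7 we obtain the graded pseudo-traces.

\section{Preliminaries}

In this section we fix the terminology, referring to \cite{LL} for vertex operator algebras. A
\emph{generalized module} is a $\Z_{\geq0}$-gradable weak module that is a direct sum of
finite-dimensional generalized eigenspaces of $L_0$.

\subsection{Modules induced from the level zero Zhu algebra}

Let $V$ be a vertex operator algebra with Zhu algebra $A_0(V)$. The functor $\mathfrak L_0$ of
\cite{DLM} sends an $A_0(V)$-module $U$ to the quotient of the generalized Verma module on $U$ by its
largest graded submodule vanishing in degree zero. Thus
$W=\mathfrak L_0(U)=\coprod_{\ell\geq0}W(\ell)$ has the following properties:
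\begin{itemize}
\item[(L1)] $W(0)=U$, and this space generates $W$.
\item[(L2)] A graded submodule $X\subseteq W$ with $X(0)=0$ is zero.
\end{itemize}

\subsection{Interlocked and strongly interlocked modules}

\begin{defn}[\cite{BBOY}]
Let $W$ be an indecomposable generalized $V$-module. Two submodules $X,Y$ are \emph{interlocked} if
$W/X\cong Y$ and $W/Y\cong X$. The module $W$ is \emph{interlocked} if each submodule is interlocked
with some submodule. It is \emph{strongly interlocked} if, in addition, its nonzero submodules are
indecomposable and form a finite chain $W^{(1)}\subset\dots\subset W^{(k)}=W$ in which every
$W^{(j+1)}/W^{(j)}$ is isomorphic to $W^{(1)}$.
\end{defn}

\section{A criterion for an induced module to be strongly interlocked}\label{criterion-section}

In this section $V$ is any vertex operator algebra with $A_0(V)\cong\C[x]$. Let
$U=\C[x]/((x-\lambda)^k)$ and $W=\mathfrak L_0(U)$, and assume that each $W(\ell)$ is finite
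dimensional.

Since $L_0$ acts on $U$ as a polynomial in $x$, it has a single eigenvalue $h$ there, and $W(\ell)$ is
its generalized eigenspace for $h+\ell$. Hence all submodules of $W$ are graded, and homomorphisms between
subquotients preserve degrees. By functoriality, multiplication by $x-\lambda$ on $U$ extends to a
$V$-module endomorphism $N$ of $W$, and $N^k=0$ by (L1).

\begin{prop}\label{criterion}
The following are equivalent:
\begin{itemize}
\item[(a)] $W$ is interlocked;
\item[(b)] $W/NW$ is irreducible;
\item[(c)] $W$ is strongly interlocked.
\end{itemize}
When they hold, each $W(\ell)$ is a free module over $\C[N]/(N^k)$.
\end{prop}

\begin{proof}
Let $X$ be a submodule of $W$. Then $X(0)$ is a $\C[x]$-submodule of $U$, so $X(0)=N^jU$ for some
$0\leq j\leq k$. By (L1), and by (L2) applied to $N^{k-j}X$,
\begin{equation}\label{sandwich}
N^jW\subseteq X\subseteq\Ker N^{k-j}.
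\end{equation}
If $X\neq0$ then $j<k$, so $X$ contains the nonzero submodule $N^{k-1}W$. Therefore $N^{k-1}W$ is
irreducible, and every nonzero submodule of $W$ is indecomposable.

(a)$\Rightarrow$(b). Let $Y$ be interlocked with $N^{k-1}W$. Since $W/Y$ is irreducible, $Y$ is a maximal
proper submodule, and in particular $Y(0)\subseteq NU$. Since $Y$ is isomorphic to a quotient of $W$, it
is generated by $Y(0)$. Thus $Y\subseteq NW\neq W$, and so $Y=NW$.

(b)$\Rightarrow$(c). We have $NW\subseteq\Ker N^{k-1}\neq W$, so $NW=\Ker N^{k-1}$. Hence every Jordan
block of $N$ on $W(\ell)$ has size $k$. This gives the freeness, and $N^jW=\Ker N^{k-j}$ for all $j$. By
\eqref{sandwich}, the $N^jW$ are the only submodules. Finally, $N^j$ and $N^{k-1-j}$ induce isomorphisms
\[
W/N^{k-j}W\cong N^jW\quad(0\leq j\leq k),\qquad N^jW/N^{j+1}W\cong N^{k-1}W\quad(0\leq j<k).
\]

(c)$\Rightarrow$(a) holds by definition.
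\end{proof}

\begin{rem}
For the rank one Heisenberg vertex operator algebra $M(1)$, with any conformal vector, one has
$W=M(1)\otimes U$, and $W/NW$ is an irreducible Fock module. So Proposition \ref{criterion} also recovers
the result of \cite[Section 4]{BBOY} that these modules are strongly interlocked.
\end{rem}

\section{The universal Virasoro vertex operator algebras and the Shapovalov form}

In this section we collect the standard material that we need. Let $\vir$ be the Virasoro algebra, and
let $\vir^-$ be the span of the $L_n$ with $n<0$. The weak $V_{Vir}(c,0)$-modules are the restricted
$\vir$-modules of central charge $c$, and $A_0(V_{Vir}(c,0))\cong\C[x]$ with $x$ acting as $L_0$
\cite{FZ,W,LL}. The generalized Verma module on a $\C[x]$-module $U$ is therefore the induced
$\vir$-module $\mathcal U(\vir^-)\otimes U$. We set
\[
W(c,h,k)=\mathfrak L_0\big(\C[x]/((x-h)^k)\big).
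\]

The Verma module $M(c,h)=\mathcal U(\vir^-)\vac$ has dimension $\pp(\ell)$ in degree $\ell$, where $\pp$ is
the partition function and $\pp(\ell)=0$ for $\ell<0$. Its Shapovalov form is the symmetric bilinear form
with $\langle\vac,\vac\rangle=1$ for which the adjoint of $L_n$ is $L_n^\dag=L_{-n}$. Different degrees are
orthogonal, and the radical of the form is the maximal proper submodule, which we denote by
$T=\coprod_\ell T(\ell)$. We write $\mathcal A_\ell(c,h)$ for the Gram matrix in the PBW basis of degree
$\ell$. Its entries are polynomials in $c$ and $h$. The Verma module and its form are defined in the same
way when $c$ and $h$ lie in a commutative $\C$-algebra.

\begin{thm}[Kac determinant formula \cite{FF1,KR}]\label{kac}
There are constants $\gamma_\ell\neq0$ such that, identically in $t$ and $h$,
\[
\det\mathcal A_\ell(c(t),h)=\gamma_\ell\prod_{r,s\in\Z_{>0}}\big(h-h_{r,s}(t)\big)^{\pp(\ell-rs)}.
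\]
\end{thm}

\begin{prop}[Fuchs; see {\cite[Theorem 3.1]{As}}]\label{unique}
For $c,h\in\C$, the vectors of a given degree in $M(c,h)$ that are killed by all $L_n$ with $n>0$ form a
space of dimension at most one.
\end{prop}

Proposition \ref{unique} is elementary: the equations $L_nv=0$ determine the PBW coefficients of $v$
recursively from the coefficient of the pure power of $L_{-1}$.

\section{The structure of $W(c,h,k)$ in terms of the Jantzen filtration}

In this section we fix $c=c(t)$ and $h\in\C$, and determine when $W/NW$ is irreducible for $W=W(c,h,k)$.

\subsection{The quotient $W/NW$}

Let $M$ be the Verma module over $\C[[\eps]]$ with central charge $c$ and lowest weight $h+\eps$. Put
\[
M^k=\{v\in M\mid\langle v,M\rangle\subseteq\eps^k\C[[\eps]]\},
\]
and let $T_k$ be the image of $M^k$ in $M/\eps M=M(c,h)$. The submodules
$T=T_1\supseteq T_2\supseteq\cdots$ form the Jantzen filtration.

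\begin{lem}\label{jantzen-lemma}
We have $W=M/M^k$, with $N$ acting as $\eps$. Hence $W/NW=M(c,h)/T_k$, and this module is irreducible if
and only if $T_k=T$.
\end{lem}

\begin{proof}
The generalized Verma module on $\C[x]/((x-h)^k)$ is $M/\eps^kM$, with $\eps=x-h$. Its graded submodule
$M^k/\eps^kM$ vanishes in degree zero. It is the largest such submodule, because for $v\in M(\ell)$ outside
$M^k$ there is a PBW monomial $B$ of degree $\ell$ with
$B^\dag v=\langle B\vac,v\rangle\vac\notin\eps^kM$.
\end{proof}

\subsection{The first zero of the Kac determinant}

Let $P(h)=\{(r,s)\in\Z_{>0}^2\mid h_{r,s}(t)=h\}$. By Theorem \ref{kac}, $T\neq0$ exactly when
$P(h)\neq\emptyset$. In that case let $d$ be the least value of $rs$ on $P(h)$, and let $\mu$ be the number
of pairs attaining it. Then $d$ is the lowest degree of $T$, and
\begin{equation}\label{order}
\det\mathcal A_d(c,h+\eps)\ \text{ vanishes to order exactly $\mu$ at $\eps=0$.}
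\end{equation}
In particular $d$ and $\mu$ depend only on $(c,h)$, and not on the choice of $t$.

\begin{defn}\label{exceptional}
The pair $(c,h)$ is \emph{exceptional} if it equals $(c(t),h_{q,mp}(t))$ with $t=\sigma p/q$, where
$\sigma=\pm1$, the positive integers $p,q$ are coprime, and $m\geq2$ is an integer.
\end{defn}

\begin{lem}\label{arithmetic}
Suppose $T\neq0$. If $(c,h)$ is not exceptional, then $\mu=1$. If it is exceptional, then $\mu=2$, the two
minimal pairs are $(q,mp)$ and $(mq,p)$, and there is an injection
\[
\{(r,s)\in P(h)\mid rs>d\}\longrightarrow P(h+d)
\]
that lowers the product $rs$ by $d=mpq$.
\end{lem}

\begin{proof}
For $t=\sigma p/q$ in lowest terms and $n\in\Z_{\geq0}$, put $g_n=((t+1)^2-n^2p^2)/(4t)$. Then
$h_{q,mp}(t)=g_{m+\sigma}$ and $g_{m+\sigma}+mpq=g_{m-\sigma}$. The equation $h_{r,s}(t)=g_n$ reads
$\sigma rp+sq=\pm npq$, which forces $q\mid r$ and $p\mid s$. Thus
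\begin{equation}\label{pairs}
P(g_n)=\{(aq,bp)\mid a,b\in\Z_{>0},\ |b+\sigma a|=n\}.
\end{equation}

Now let $t$ be arbitrary, and suppose that two distinct pairs $(r,s),(r',s')\in P(h)$ have the same product.
By \eqref{param}, $rt+s=\sigma(r't+s')$ for a sign $\sigma$. The unordered pairs $\{rt,s\}$ and
$\{\sigma r't,\sigma s'\}$ have the same sum and the same product, so they coincide. Since $s=\sigma s'$ would
give $(r,s)=(r',s')$, we have $\sigma t=s'/r=s/r'$. Write this fraction as $p/q$ in lowest terms. Then
$(r,s)=(aq,bp)$ and $(r',s')=(bq,ap)$ with $a\neq b$. So $h=g_{m+\sigma}$ with
$m=|b+\sigma a|-\sigma\geq2$, and $(c,h)$ is exceptional.

Conversely, let $h=g_{m+\sigma}$ with $m\geq2$. The condition in \eqref{pairs} is symmetric in $a$ and $b$.
For $a\leq b$ it reads $b+\sigma a=m+\sigma$, so $a=1$ gives $b=m$. If $2\leq a\leq b$, then
$(a',b')=(a-1,b-\sigma)$ satisfies
\[
1\leq a'\leq b',\qquad b'+\sigma a'=m-\sigma,\qquad a'b'=ab-m,
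\]
and $a<b$ implies $a'<b'$. Hence $ab>m$ for all pairs other than $(1,m)$ and $(m,1)$, and the map
$(a,b)\mapsto(a',b')$, extended symmetrically, gives the injection.
\end{proof}

\begin{cor}\label{bound}
Suppose $T\neq0$ and $k\geq2$. If $T_k(d)\neq0$, then $k=2$ and $(c,h)$ is exceptional.
\end{cor}

\begin{proof}
There is a column vector $v\not\equiv0\pmod\eps$ with $\mathcal A_d(c,h+\eps)v\equiv0\pmod{\eps^k}$.
Multiplying by the adjugate matrix shows that $\eps^k$ divides $\det\mathcal A_d(c,h+\eps)$. So $k\leq\mu$ by
\eqref{order}, and Lemma \ref{arithmetic} applies.
\end{proof}

\subsection{The second term of the filtration at an exceptional pair}

\begin{prop}\label{double-prop}
If $(c,h)$ is exceptional, then $T_2=T$, and $\dim T(\ell)=\pp(\ell-d)$ for all $\ell$.
\end{prop}

\begin{proof}
As $d$ is the lowest degree of $T$, Proposition \ref{unique} gives $T(d)=\C S$ for a singular vector $S$. We
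show that $S\in T_2$, and then that $S$ generates $T$. Let $\widetilde M$ be the Verma module over
$R=\C[[z,\eps]]$ with central charge $c(t+z)$ and lowest weight $h+\eps$. Using PBW bases, we identify it with
$R\otimes M(c,h)$ as an $R$-module. Put
\[
f_{r,s}=h+\eps-h_{r,s}(t+z),\qquad f=f_{q,mp}\,f_{mq,p}.
\]
Then $f_{r,s}$ is a unit unless $(r,s)\in P(h)$. By Theorem \ref{kac} and Lemma \ref{arithmetic}, the Gram
determinant of $\widetilde M$ is a unit in degrees below $d$, and is $f$ times a unit in degree $d$.

\emph{Step 1: $S\in T_2$.} Let $C$ be a complement of $\C S$ in $M(c,h)(d)$. The form is nondegenerate on $C$,
so its Gram matrix on $R\otimes C$ is invertible. Subtracting from $S$ its orthogonal projection to
$R\otimes C$, we get a vector $v\equiv S\pmod{(z,\eps)}$ and an orthogonal decomposition
$\widetilde M(d)=Rv\oplus(R\otimes C)$. Taking determinants gives
\begin{equation}\label{norm}
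\langle v,v\rangle=uf\ \text{ for a unit $u$},\qquad\text{and hence}\qquad
\langle v,\widetilde M\rangle\subseteq fR.
\end{equation}
At $z=0$ the module $\widetilde M$ becomes $M$ and $f$ becomes $\eps^2$. Thus $S\in T_2$.

\emph{Step 2: $S$ generates $T$.} For $n>0$ we have $\langle L_nv,\widetilde M\rangle\subseteq fR$ by
\eqref{norm}. The Gram matrices in degrees below $d$ are invertible, so $L_nv\in f\widetilde M$. Thus, modulo
$f$, the vector $v$ is singular of weight $h+d+\eps$. Fix $\ell\geq d$, let $B_i$ run over the PBW monomials of
degree $\ell-d$, and write $(a_{ij})=\mathcal A_{\ell-d}(c(t+z),h+d+\eps)$. Then
$B_i^\dag B_jv\in a_{ij}v+f\widetilde M$, so by \eqref{norm}
\[
\langle B_iv,B_jv\rangle\equiv ufa_{ij}\pmod{f^2}.
\]
The vectors $B_iS$ are linearly independent, since $\mathcal U(\vir^-)$ has no zero divisors. Complete them to a
basis of $M(c,h)(\ell)$ by vectors $w_j$. The $B_iv$ and the $w_j$ then form an $R$-basis of
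$\widetilde M(\ell)$, with Gram matrix
\[
\begin{bmatrix}fX&fY\\ fY^{\top}&Z\end{bmatrix},\qquad X\equiv u\,(a_{ij})\pmod f.
\]
After the first $\pp(\ell-d)$ rows are divided by $f$, this matrix is block triangular modulo $f$. Applying
Theorem \ref{kac} in degrees $\ell$ and $\ell-d$, we obtain, up to a unit,
\begin{equation}\label{compare}
\prod_{(r,s)\in P(h),\ rs>d}f_{r,s}^{\,\pp(\ell-rs)}\ \equiv\
\det Z\prod_{(r,s)\in P(h+d)}(f_{r,s}+d)^{\pp(\ell-d-rs)}\pmod f.
\end{equation}

Substitute $\eps=h_{q,mp}(t+z)-h\in z\C[[z]]$. This kills $f$, so \eqref{compare} becomes an equality in
$\C[[z]]$, up to a unit. With $\zeta=t+z$, each $f_{r,s}$ on the left becomes
\[
\frac{\big((r+q)\zeta+s+mp\big)\big((r-q)\zeta+s-mp\big)}{4\zeta}.
\]
The two factors of the numerator are nonzero polynomials of degree at most one in $z$, and at $z=0$ they differ
by $2p(m+\sigma)\neq0$. So this $f_{r,s}$ has a simple zero at $z=0$, while each $f_{r,s}+d$ on the right
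vanishes there. By the injection in Lemma \ref{arithmetic}, the product over $P(h+d)$ vanishes to at least the
(finite) order of the left side. Hence $\det Z$ has nonzero constant term.

The form on $M(c,h)(\ell)$ therefore has rank at least $\pp(\ell)-\pp(\ell-d)$. Its radical $T(\ell)$ contains the
$\pp(\ell-d)$ independent vectors $B_iS$, and so is spanned by them.
\end{proof}

\subsection{An example at central charge $-2$}

This example is not needed for the proof, but it allows Step 1 to be checked by hand at a central charge other
than $1$ and $25$. Take $t=-2$ and $m=2$, so that $c=-2$, $h=h_{1,4}(-2)=h_{2,2}(-2)=3/8$, and $d=4$. Write
$y=h+\eps$. For
\[
v=(L_{-1}^4+a_1L_{-2}L_{-1}^2+a_2L_{-2}^2+a_3L_{-3}L_{-1}+a_4L_{-4})\vac\in M,
\]
the commutation relations give
\begin{align*}
L_1v&=\big((8y+12+3a_1)L_{-1}^3+((4y+2)a_1+6a_2+4a_3)L_{-2}L_{-1}+(3a_2+2ya_3+5a_4)L_{-3}\big)\vac,\\
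L_2v&=\big((36y+24+(4y+7)a_1+5a_3)L_{-1}^2+(6ya_1+(8y+6)a_2+6a_4)L_{-2}\big)\vac.
\end{align*}
All five coefficients vanish modulo $\eps^2$ when
\[
(a_1,a_2,a_3,a_4)=\Big(-5-\tfrac83\eps,\ \ \tfrac94+4\eps,\ \ 1+\tfrac43\eps,\ \ -\tfrac32-3\eps\Big).
\]
Since $L_1$ and $L_2$ generate the positive modes, $v\in M^2$, and so $S\in T_2$.

\section{Classification of the interlocked modules $W(c,h,k)$}

In this section we assemble the proof of the main theorem and compare the result with \cite{BBOY}.

\begin{thm}\label{main}
Let $c,h\in\C$ and $k\geq2$. Then $W(c,h,k)$ is interlocked if and only if
\begin{itemize}
\item[(i)] $M(c,h)$ is irreducible; or
\item[(ii)] $(c,h)$ is exceptional and $k=2$.
\end{itemize}
In both cases $W(c,h,k)$ is strongly interlocked.
\end{thm}

\begin{proof}
By Proposition \ref{criterion} and Lemma \ref{jantzen-lemma}, being interlocked and being strongly interlocked
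are each equivalent to $T_k=T$. This equality is trivial if $T=0$. If $T\neq0$, it implies (ii) by Corollary
\ref{bound}, and it follows from (ii) by Proposition \ref{double-prop}.
\end{proof}

Let $t=\pm1$, so that $p=q=1$. By \eqref{pairs}, every weight with $T\neq0$ is $h_{1,m}(t)$ for some $m\geq1$,
and its minimal pairs are $(1,m)$ and $(m,1)$. So the condition $r\neq s$ of \cite{BBOY} says that $m\geq2$, that
is, that $(c,h)$ is exceptional. The parameter $\kappa^\pm_{r,s}$ of \cite[Section 6.5]{BBOY} is the supremum of the
block sizes $n$ for which $W(c,h,n)$ has a relation $S+\eps v_1+\dots+\eps^{n-1}v_{n-1}=0$ in degree $d$. In other
words, it is $\sup\{n\mid S\in T_n\}$. Corollary \ref{bound}, Proposition \ref{double-prop}, and Theorem \ref{main}
now give the following.

\begin{cor}
The parameter $\kappa^\pm_{r,s}$ always equals $2$. The statement of \cite[Theorem 7.5]{BBOY} holds for
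$(c,h,k)$ unless $k=2$ and $(c,h)$ is exceptional with $c\neq1,25$. In those cases $W(c,h,2)$ is strongly
interlocked, contrary to that statement.
\end{cor}

\begin{rem}
The discrepancy arises in the proof of \cite[Proposition 6.12]{BBOY}. There it is assumed that, in the lowest
degree of $T$, the only vanishing factors of the Kac determinant are those labeled $(r,s)$ or $(s,r)$. For $pq>1$
the pairs $(q,mp)$ and $(mq,p)$ are not transposes of one another, and both factors vanish.
\end{rem}

\section{Graded pseudo-traces for the interlocked modules}

In this section we observe that the freeness in Proposition \ref{criterion} yields the pseudo-traces, by the
construction of Arike and Nagatomo \cite{AN} for modules that are projective over an algebra of endomorphisms.

Let $W$ be an interlocked module as in Section \ref{criterion-section}, let $E=\C[N]/(N^k)$, and let $\{e_i\}$ be an
$E$-basis of $W(\ell)$. Then $\{N^{k-1}e_i\},\dots,\{Ne_i\},\{e_i\}$ is an ordered $\C$-basis. The bases built in
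\cite{BBOY} by applying PBW monomials to a Jordan basis of $U$ are of this kind. A degree-preserving operator $\alpha$
commuting with $N$, such as a product of zero modes $o(a)$ with $a\in V$, has a matrix $\sum_{j<k}A_jN^j$ over $E$. In
the $\C$-basis it is block upper triangular, with $A_j$ along the $j$th block superdiagonal. The pseudo-trace of
\cite{BBOY} is the trace of the upper right block, so
\begin{equation}\label{pstr}
\pstr(\alpha|_{W(\ell)})=\tr A_{k-1}=\text{the coefficient of $N^{k-1}$ in }\tr_E(\alpha|_{W(\ell)}).
\end{equation}
We write $\pstr_W$ for the formal sum over $\ell$, and $\pstr_W(a,\tau)=\pstr_W(o(a)e^{2\pi i\tau(L_0-c/24)})$.

\begin{cor}
The pseudo-trace \eqref{pstr} is independent of $\{e_i\}$, linear, and symmetric, and it has the logarithmic
derivative property
\[
\pstr_W\big(L_0\,o(a)e^{2\pi i\tau L_0}\big)=\frac1{2\pi i}\frac{d}{d\tau}\pstr_W\big(o(a)e^{2\pi i\tau L_0}\big).
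\]
For the modules in Theorem \ref{main},
\[
\pstr_W(\vac,\tau)=\frac{(2\pi i\tau)^{k-1}}{(k-1)!}\sum_{\ell\geq0}n_\ell\,e^{2\pi i\tau(h+\ell-c/24)},
\]
where $n_\ell=\pp(\ell)$ in case (i), and $n_\ell=\pp(\ell)-\pp(\ell-mpq)$ in case (ii).
\end{cor}

\begin{proof}
The first three properties hold for the trace over the commutative ring $E$. The fourth follows by differentiating in
each degree, since $L_0$ commutes with $o(a)$. In the Virasoro case $L_0=h+\ell+N$ on $W(\ell)$. The $E$-rank of
$W(\ell)$ is $\dim(M(c,h)/T)(\ell)$, which is $n_\ell$ by Proposition \ref{double-prop} in case (ii), and because $T=0$
in case (i).
\end{proof}

\section{Conclusions and Future Work}

We have shown that $W(c,h,k)$ is interlocked exactly when the first $k$ terms of the Jantzen filtration of $M(c,h)$
coincide. For a reducible Verma module and $k\geq2$, this happens exactly when $k=2$ and the first vanishing Kac
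determinant has a double zero at $h$. Modules induced from the higher level Zhu algebras need not satisfy (L1) and
(L2), and it would be interesting to find a substitute for \eqref{sandwich} in that setting.

\end{document}
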